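\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\pisys}{sys\pi}
\DeclareMathOperator{\tr}{tr}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{{\mathbb R}{\mathbb P}}
\newcommand{\AJ}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

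\begin{document}

\title[Bounding volume by systoles of higher codimension]
{Bounding volume by systoles of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz and Rudyak bounded the volume of a closed manifold from below in
terms of its stable $1$-systole and its $\Z_2$-systole of
codimension~$1$.  We extend their inequality to every codimension~$k$,
under a cup product condition which is automatic for~$k=1$.  The
constant is optimal for all~$k$ when the first Betti number~$b$ is at
most~$8$.  For arbitrary~$b$, we prove a comparison theorem with the
flat Jacobi torus, which holds if and only if~$\min(k,b-k)\le 2$.  It
follows that flat tori are extremal in these codimensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Loewner's inequality for the $2$-torus has two optimal generalizations
to a closed Riemannian $n$-manifold~$(M,g)$ with first Betti
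number~$b\ge1$.  The first one involves hypersurfaces:
\begin{equation}
\label{kr}
\stsys_1(g)\,\sys_{n-1}(g;\Z_2)\le\gamma_b'\vol_n(g),
\end{equation}
where~$\gamma'_b$ is the Berg\'e-Martinet constant.  In this form,
which does not require orientability, it is due to M.~Katz and
Y.~Rudyak~\cite{KR}.  The orientable case goes back to
J.~Hebda~\cite{He} for~$b=1$, and to V.~Bangert and
M.~Katz~\cite{BK1, BK2} in general.

The second one involves cycles of codimension~$b$:
\begin{equation}
\label{ik}
\stsys_1(g)^b\,\deg(\AJ)\le\gamma_b^{b/2}\vol_n(g).
\end{equation}
Here~$\gamma_b$ is the Hermite constant, and~$\deg(\AJ)$ is the least
volume of a cycle homologous, in the maximal free abelian cover, to a
fiber of the Abel-Jacobi map.  For~$n=b$ this was proved by
M.~Gromov~\cite[pp.~259--260]{Gr3} by the method of D.~Burago and
S.~Ivanov~\cite{BI1, BI2}.  The general case is due to S.~Ivanov and
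M.~Katz~\cite{IK}.

\section{Motivation}

Inequalities \eqref{kr} and \eqref{ik} correspond to the two ends of
the range~$1\le k\le b$ in the family
\begin{equation}
\label{family}
\stsys_1(g)^k\,\sys_{n-k}(g;\Z_2)\le C\vol_n(g).
\end{equation}
For stable systoles, inequalities of this shape follow from the
nonvanishing of real cup products, see \cite{Gr1, He, BK1} and the
recent work \cite{GHK, HK, Ku}.  To our knowledge, the optimal
constants in the intermediate codimensions have not been determined.
The natural question is whether flat tori remain extremal there.

We prove \eqref{family} with~$C=\gamma'_b\gamma'_{b-1}\cdots
\gamma'_{b-k+1}$, under a condition on cup products which holds for
all manifolds when~$k=1$.  Thus \eqref{kr} is the first member of the
family.  If~$b\le8$, then for every~$k$ equality is attained by a flat
torus, and also by a non-orientable manifold.

For arbitrary~$b$, we compare~$g$ with a single flat metric on the
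Jacobi torus, in all cohomology classes of degree~$k$ at once.  We
determine exactly when this is always possible, namely
when~$\min(k,b-k)\le2$.  Hence flat tori are extremal for
$k=1,2,b-2,b-1,b$, whatever the Betti number.  As an application, one
of the stable systoles in Gromov's optimal inequality for the
$n$-torus can be replaced by the ordinary systole.

\begin{remark}
The optimal constant is not determined here when~$b\ge9$
and~$3\le k\le b-3$.  In that range we prove the inequality, but do
not know whether flat tori are extremal.
\end{remark}

The invariants are defined in Section~\ref{defs}, and the results are
stated in Section~\ref{thms}.  Section~\ref{descent} contains the
proof of the inequality, and Section~\ref{optimal} that of its
optimality.  The comparison theorem is proved in Section~\ref{comp},
and its range is shown to be exact in Section~\ref{fail}.  We close
with open questions in Section~\ref{new}.

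Manifolds are smooth, closed and connected, and need not be
orientable.  Submanifolds are closed but may be disconnected.  Cycles
and Poincar\'e duality are taken with coefficients in~$\Z_2$.

\section{Systoles and the Jacobi torus}
\label{defs}

Let~$(M,g)$ be a Riemannian $n$-manifold with first Betti
number~$b\ge1$.

\begin{definition}
The volume of a class in~$H_m(M;\Z_2)$ is the infimum of the
$m$-volumes of the piecewise smooth cycles representing it.  The
systole~$\sys_m(g;\Z_2)$ is the least volume of a nonzero class; in
particular~$\sys_0=1$.  For~$a\in H^k(M;\Z_2)$, we denote
by~$\rho(a,g)$ the volume of the Poincar\'e dual of~$a$, divided
by~$\vol_n(g)$.
\end{definition}

By standard approximation, cf.~\cite[4.2.20, 4.2.26]{Fe1}, Lipschitz
cycles give the same infima.  In a flat torus, so do \emph{polyhedral}
cycles, that is, simplicial cycles of affine triangulations.

Let~$V=H_1(M;\R)$, and let~$L\subset V$ be the image of~$H_1(M;\Z)$.
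The dual lattice is~$L^*=H^1(M;\Z)\subset V^*=H^1(M;\R)$.  We
write~$\lambda_1$ for the least norm of a nonzero vector in a normed
lattice.

\begin{definition}
The comass norm~$\|\xi\|^*$ of~$\xi\in V^*$ is the infimum
of~$\max_M|\omega|$ over smooth closed forms~$\omega\in\xi$.  The dual
norm~$\|\cdot\|$ on~$V$ is the stable norm \cite[item~5.8]{Fe2}, and
$\stsys_1(g)=\lambda_1(L,\|\cdot\|)$.
\end{definition}

The \emph{Jacobi torus} of~$M$ is~$T=V/L$.  A flat metric on~$T$ will
always be one defined by a Euclidean norm on~$V$.  An
\emph{Abel-Jacobi map} is a smooth map~$M\to T$ which induces the
natural projection~$H_1(M;\Z)\to L$.  All such maps are homotopic, so
they induce the same ring homomorphism
\[
\AJ^*\colon H^*(T;\Z_2)=\Lambda^*(L^*/2L^*)\to H^*(M;\Z_2).
\]
It sends~$\xi_1\wedge\dots\wedge\xi_k$ to the reduction
of~$\xi_1\cup\dots\cup\xi_k$ modulo~$2$.

\begin{definition}
Let~$1\le k\le b$.  We call~$M$ \emph{$k$-faithful} if~$\AJ^*$ is
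injective in degree~$k$.
\end{definition}

\begin{remark}
\label{faithful}
Every manifold is $1$-faithful, by the Bockstein sequence.  If the
product of a basis of~$H^1(M;\Z)$ is nonzero modulo~$2$, then~$M$ is
$k$-faithful for all~$k$, by Poincar\'e duality in~$T$.  This applies
to~$\T^b\times N$ with~$b_1(N)=0$, and to every manifold with first
Betti number~$b$ which maps to such a product with odd degree.
\end{remark}

\section{Inequalities combining dimension $1$ and codimension $k$}
\label{thms}

\begin{definition}
The Berg\'e-Martinet and Hermite constants are given by
\[
\gamma'_j=\sup_\Lambda\lambda_1(\Lambda)\lambda_1(\Lambda^*),\qquad
\gamma_j^{j/2}=\sup_\Lambda
\frac{\lambda_1(\Lambda)^j}{\vol_j(\R^j/\Lambda)},
\]
where~$\Lambda$ runs over the lattices in Euclidean space~$\R^j$.
\end{definition}

\begin{example}
The values of~$\gamma'_1,\dots,\gamma'_8$ are
\[
1,\quad 2/\sqrt3,\quad \sqrt{3/2},\quad \sqrt2,\quad \sqrt2,\quad
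\sqrt{8/3},\quad \sqrt3,\quad 2,
\]
see \cite{BM} for~$j\le4$ and~$j=8$, and \cite{PY} for~$j=5,6,7$.
Equivalently,
\begin{equation}
\label{values}
\gamma'_j=\sqrt{2d_{j-1}/d_j},\qquad
(d_0,d_1,\dots,d_8)=(1,2,3,4,4,4,3,2,1).
\end{equation}
\end{example}

The case~$k=1$ of the following inequality is \eqref{kr}.

\begin{theorem}
\label{main}
Let~$M$ be a $k$-faithful $n$-manifold with first Betti number~$b$.
Then for all metrics~$g$ on~$M$ we have
\begin{equation}
\label{prod}
\stsys_1(g)^k\,\sys_{n-k}(g;\Z_2)\le
\gamma'_b\gamma'_{b-1}\cdots\gamma'_{b-k+1}\,\vol_n(g).
\end{equation}
Whenever~$1\le k\le b\le8$, the constant
equals~$\sqrt{2^kd_{b-k}/d_b}$ and is optimal.  Equality is then
attained on~$\T^b$ and on~$\T^b\times\RP^2$.
\end{theorem}

For instance, we obtain the optimal inequalities
\[
\stsys_1^2\,\sys_2\le\sqrt3\,\vol_4\ \text{ on }\T^4,\qquad
\stsys_1^4\,\sys_4\le8\vol_8\ \text{ on }\T^8.
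\]
At the cost of a larger constant, one nonzero product is enough.

\begin{proposition}
\label{weak}
If some~$k$ classes in~$H^1(M;\Z)$ have nonzero product modulo~$2$,
then \eqref{family} holds with~$C=b(b-1)\cdots(b-k+1)$.
\end{proposition}

These statements are proved in Sections~\ref{descent}
and~\ref{optimal}.  The next theorem, proved in Sections~\ref{comp}
and~\ref{fail}, has no hypothesis on cup products.

\begin{theorem}
\label{compare}
For integers~$1\le k\le b$, the following are equivalent.
\begin{enumerate}
\item
$\min(k,b-k)\le2$.
\item
For every Riemannian manifold~$(M,g)$ with first Betti number~$b$ and
every~$\eps>0$, there is a flat metric~$h$ on the Jacobi torus~$T$
such that
\begin{align}
\label{c1}
\|v\|&\le|v|_h&&\text{for all }v\in V,\\
\label{c2}
\rho(\AJ^*a,g)&\le(1+\eps)\rho(a,h)&&\text{for all }a\in H^k(T;\Z_2).
\end{align}
\end{enumerate}
\end{theorem}

Let~$\Phi_{b,k}$ be the supremum
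of~$\stsys_1(h)^k\sys_{b-k}(h;\Z_2)/\vol_b(h)$ over all flat $b$-tori.
It is finite by Theorem~\ref{main}.  On a flat torus,
both~$\stsys_1$ and~$\sys_1$ equal the length of a shortest lattice
vector, so that
\begin{equation}
\label{hermite}
\Phi_{b,b-1}=\Phi_{b,b}=\gamma_b^{b/2}\qquad(b\ge2).
\end{equation}

\begin{corollary}
\label{flat}
Let~$M$ be a $k$-faithful $n$-manifold with first Betti number~$b$.
If~$\min(k,b-k)\le2$ or~$b\le8$, then for all metrics~$g$ on~$M$ we
have
\[
\stsys_1(g)^k\,\sys_{n-k}(g;\Z_2)\le\Phi_{b,k}\vol_n(g).
\]
The constant is optimal, even among non-orientable manifolds.
\end{corollary}

\begin{proof}
The case~$b\le8$ is contained in Theorem~\ref{main}, whose extremal
torus is flat.  Otherwise, take~$h$ as in Theorem~\ref{compare}, and
let~$a\ne0$ be dual to a class realizing~$\sys_{b-k}(h;\Z_2)$.
Since~$\AJ^*a\neq0$, we obtain
\[
\frac{\stsys_1(g)^k\sys_{n-k}(g;\Z_2)}{\vol_n(g)}
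\le(1+\eps)\stsys_1(h)^k\rho(a,h)\le(1+\eps)\Phi_{b,k}.
\]
Now let~$\eps\to0$.  Flat tori are $k$-faithful, so the constant is
optimal.  For non-orientable examples, apply Lemma~\ref{rp} below.
\end{proof}

Let~$\pisys_1(g)$ denote the length of a shortest noncontractible loop.

\begin{corollary}
Let~$M$ be a manifold with~$n=b\ge2$, whose Abel-Jacobi map has odd
degree.  Then for all metrics~$g$ on~$M$ we have
\[
\stsys_1(g)^{n-1}\,\pisys_1(g)\le\gamma_n^{n/2}\vol_n(g).
\]
\end{corollary}

\begin{proof}
We have~$\pisys_1(g)\le\sys_1(g;\Z_2)$.  By Remark~\ref{faithful},
Corollary~\ref{flat} applies with~$k=n-1$, and the constant is given
by \eqref{hermite}.
\end{proof}

On the $n$-torus one has~$\pisys_1\ge\stsys_1$, so this strengthens
Gromov's inequality \eqref{ik} for tori, with the same constant.

\section{Proof of the inequality}
\label{descent}

We descend through a chain of hypersurfaces, as in the method of
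Schoen and Yau, which L.~Guth~\cite{Gu} adapted to systolic
inequalities.  Each step is a relative version of the argument with
harmonic forms and the coarea formula in \cite{BK1, KR}.  Throughout
this section, we scale the metric so that~$\stsys_1(g)=1$.

Let~$\xi_1,\dots,\xi_j$, where~$0\le j<b$, be part of a basis
of~$L^*$.  Let~$E$ be the quotient of~$V^*$ by their span, and
let~$\Lambda\subset E$ be the image of~$L^*$, a lattice of
rank~$b-j$.  We write~$[\xi]\in E$ for the image of~$\xi$.

\begin{lemma}
\label{step}
Let~$N\subset M$ be a nonempty submanifold of positive dimension on
which~$\xi_1,\dots,\xi_j$ restrict to zero, and let~$\theta>1$.  Then
there is a Euclidean norm~$|\cdot|$ on~$E$ with the following
properties.
\begin{enumerate}
\item
$\lambda_1(\Lambda^*)\ge1$ for the dual norm.
\item
For every~$\xi\in L^*$ there is a hypersurface~$N'\subset N$, dual
to~$\xi|_N$ modulo~$2$, such that~$\xi|_{N'}=0$ and
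$\vol(N')\le\theta\,|[\xi]|\vol(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~$\xi\in V^*$, let~$\omega_\xi$ be the harmonic form on~$N$
representing~$\xi|_N$.  It depends only on~$[\xi]$, and
\[
Q([\xi])=\frac1{\vol(N)}\int_N|\omega_\xi|^2
\]
is a positive semidefinite quadratic form on~$E$.  Harmonic forms
minimize the $L^2$-norm, and restriction to~$N$ does not increase
pointwise norms.  Hence~$\sqrt Q$ is bounded by the quotient of the
comass norm.  Choose a positive definite form~$Q_0$ obeying the same
bound, and put
\[
|\cdot|^2=\theta^{-2}Q+(1-\theta^{-2})Q_0.
\]
The dual of~$E$ is the common kernel of~$\xi_1,\dots,\xi_j$ in~$V$,
and~$\Lambda^*$ is its intersection with~$L$.  The dual of the
quotient norm is the restriction of the stable norm.  Thus the dual
of~$|\cdot|$ is at least the stable norm, which proves~(1).

If~$\xi\in L^*$, then~$\omega_\xi=df$ for a smooth
map~$f\colon N\to\R/\Z$.  The coarea formula and the Cauchy-Schwarz
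inequality give
\[
\int_{\R/\Z}\vol(f^{-1}(t))\,dt=\int_N|\omega_\xi|
\le\sqrt{Q([\xi])}\,\vol(N)\le\theta\,|[\xi]|\vol(N).
\]
By Sard's theorem, some regular level set~$N'$ obeys this bound.  It
is dual to~$\xi|_N$, and~$\xi|_{N'}=0$ because~$f$ is constant on~$N'$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{prod}]
We construct classes~$\xi_1,\dots,\xi_k$ forming part of a basis
of~$L^*$, and submanifolds~$M=N_0\supset N_1\supset\dots\supset N_k$,
such that~$N_j$ is dual in~$M$ to~$\xi_1\cup\dots\cup\xi_j$
and~$\xi_1,\dots,\xi_j$ vanish on~$N_j$.  Since~$M$ is $k$-faithful,
we have~$k\le n$, and all these products are nonzero modulo~$2$.  In
particular, each~$N_j$ is nonempty.

Given~$N_j$ with~$j<k$, apply Lemma~\ref{step}, and
choose~$\xi_{j+1}$ so that~$[\xi_{j+1}]$ is a shortest nonzero vector
of~$\Lambda$.  This vector is primitive, so~$\xi_1,\dots,\xi_{j+1}$ is
again part of a basis.  Property~(1)
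gives~$|[\xi_{j+1}]|\le\gamma'_{b-j}$.  Property~(2) then
provides~$N_{j+1}\subset N_j$ with
\[
\vol(N_{j+1})\le\theta\gamma'_{b-j}\vol(N_j).
\]
By the projection formula, it is dual in~$M$
to~$\xi_1\cup\dots\cup\xi_{j+1}$.

The class of~$N_k$ in~$H_{n-k}(M;\Z_2)$ is nonzero.  Therefore
\[
\sys_{n-k}(g;\Z_2)\le\theta^k\gamma'_b\cdots\gamma'_{b-k+1}\vol_n(g),
\]
and we let~$\theta\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{weak}$]
Let~$\zeta_1\cup\dots\cup\zeta_k\neq0$ modulo~$2$.  Then the~$\zeta_i$
are independent in~$L^*/2L^*$.  We repeat the construction with
prescribed residues, a device also used by A.~Kumar~\cite{Ku}.  Namely,
we arrange that~$\xi_1,\dots,\xi_j$ and~$\zeta_1,\dots,\zeta_j$ span
the same subspace of~$L^*/2L^*$, so that they have the same product
modulo~$2$.

By W.~Banaszczyk~\cite[Theorem~2.2]{Ban}, the covering radius of a
Euclidean lattice~$\Lambda$ of rank~$r$ is at
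most~$r/(2\lambda_1(\Lambda^*))$.  Hence a shortest vector of the
nontrivial coset~$[\zeta_{j+1}]+2\Lambda$ has norm at most~$b-j$.  This
vector is primitive: it is not divisible by~$2$, and division by an
odd integer preserves the coset.  We take it as~$[\xi_{j+1}]$ and
conclude as before.
\end{proof}

\section{Optimality of the inequality}
\label{optimal}

A nontrivial cycle modulo~$2$ need not be orientable, so calibrations
do not bound its volume.  We use an average over roots instead.

We need the following facts about the lattice~$E_8$, see
\cite[Chapter~4]{CS}.  It consists of the vectors
of~$\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum, and is even and
self-dual.  It has~$240$ roots, that is, vectors with~$|r|^2=2$.  Each
nonzero class of~$E_8/2E_8$ contains either a root or a vector
with~$|u|^2=4$, and the Weyl group is transitive on the latter
vectors.  The roots orthogonal to a subsystem~$A_1$ form a
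system~$E_7$, with~$126$ roots.  Those orthogonal to a subsystem~$A_2$
form a system~$E_6$, with~$72$ roots.  Finally, if~$R$ is an
irreducible subsystem of rank~$l$, then invariance under its Weyl
group gives
\begin{equation}
\label{weyl}
\sum_{r\in R}\la r,x\ra^2=\frac{2\,\#R}{l}\,|x|^2
\qquad\text{for $x$ in the span of $R$}.
\end{equation}

\begin{lemma}
\label{roots}
Let~$1\le j\le4$, and let~$S\subset E_8/2E_8$ be a subspace of
codimension at least~$j$.  Then there is a nonempty set~$R$ of roots,
none of which lies in~$S$ modulo~$2$, such that
\[
\frac1{\#R}\sum_{r\in R}|Pr|^2\le\frac{d_{j-1}}{d_j}
\]
for every orthogonal projection~$P$ of rank~$j$.
\end{lemma}

\begin{proof}
The required bounds are~$\frac12,\frac23,\frac34,1$.  Let~$U\subset
E_8/2E_8$ be the orthogonal complement of~$S$ for the inner product
modulo~$2$, so that~$\dim U\ge j$.

Suppose first that~$U$ contains the class of a vector~$u$
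with~$|u|^2=4$.  We may assume~$u=(2,0,\dots,0)$.  Let~$R$ consist of
the~$128$ roots of the form~$(\pm\frac12,\dots,\pm\frac12)$.  They
have odd inner product with~$u$, so they avoid~$S$.  The mean
of~$\la r,x\ra^2$ over~$R$ is~$|x|^2/4$.  Hence the mean of~$|Pr|^2$
is~$j/4\le d_{j-1}/d_j$.

Otherwise, every nonzero element of~$U$ is the class of a root.  Since
$|x|^2$ modulo~$4$ depends only on the class of~$x$, any two distinct
nonzero elements of~$U$ have odd inner product.  Three independent
elements~$a,a',a''$ would violate this, as~$\la a,a'+a''\ra$ would be
even.  Thus~$j\le2$, and~$U$ contains the classes of a
subsystem~$A_j$.

Let~$R$ consist of the roots which are neither in this subsystem nor
orthogonal to it.  Each of them has inner product~$\pm1$ with some
root of~$A_j$, and so avoids~$S$.  We compute the eigenvalues of the
form~$\sum_{r\in R}\la r,x\ra^2$ from \eqref{weyl}.

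If~$j=1$, then~$\#R=112$.  The eigenvalue is~$60-4=56$ on the span
of~$A_1$, and~$60-36=24$ on its complement.  So the mean of~$|Pr|^2$
is at most~$56/112=\frac12$.

If~$j=2$, then~$\#R=162$.  The eigenvalue is~$60-6=54$ on the span
of~$A_2$, and~$60-24=36$ on its complement.  So the mean is at
most~$108/162=\frac23$.
\end{proof}

\begin{proposition}
\label{e8}
Let~$s_m$ be the $m$-dimensional $\Z_2$-systole of~$\R^8/E_8$.
Then~$s_m\ge\sqrt{d_m}$ for~$0\le m\le8$.
\end{proposition}

\begin{proof}
We have~$s_0=s_8=1$.  Let~$Z$ be a polyhedral $m$-cycle whose
class~$z\in\Lambda^m(E_8/2E_8)$ is nonzero.

Suppose~$1\le m\le4$.  Let~$\iota_r$ denote contraction
with~$\la r,\cdot\ra$, and let~$S$ be the space of all~$r\in E_8/2E_8$
with~$\iota_rz=0$.  There are~$r_1,\dots,r_m$ such
that~$\iota_{r_1}\cdots\iota_{r_m}z\ne0$, and their span meets~$S$
trivially.  Hence~$S$ has codimension at least~$m$.  Take~$R$ from
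Lemma~\ref{roots}, with~$j=m$.

For~$r\in R$, almost every level set of~$\la r,\cdot\ra\colon
Z\to\R/\Z$ is a cycle in the nonzero class~$\iota_rz$.  Let~$P_x$ be
the projection to the tangent plane of~$Z$ at~$x$.  By the coarea
formula,
\[
s_{m-1}\le\int_Z|P_xr|\,dx.
\]
Averaging over~$R$ and using the Cauchy-Schwarz inequality, we
obtain~$s_{m-1}\le\sqrt{d_{m-1}/d_m}\,\vol(Z)$.  This proves the claim
for~$m\le4$ by induction.

Now suppose~$m=8-j$ with~$1\le j\le3$.  The space~$S$ of all~$r$
with~$r\wedge z=0$ has codimension at least~$j$, since
$r_1\wedge\dots\wedge r_j\wedge z\ne0$ for suitable~$r_i$.  Take~$R$
from Lemma~\ref{roots}.  For~$r\in R$, the map~$(x,t)\mapsto x+tr$
on~$Z\times\R/\Z$ defines a cycle in the nonzero class~$r\wedge z$.
Computing its volume, we find
\[
s_{m+1}\le\int_Z|P_x^\perp r|\,dx,
\]
where~$P_x^\perp$ is the projection to the normal $j$-plane.
Averaging gives $s_{m+1}\le\sqrt{d_{j-1}/d_j}\,\vol(Z)$.  By induction
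on~$j$, we conclude that~$s_{8-j}^2\ge d_j=d_{8-j}$.
\end{proof}

As in \cite{KR}, we obtain non-orientable examples by taking a product
with the projective plane.

\begin{lemma}
\label{rp}
Let~$(T,h)$ be a flat $b$-torus, and let~$1\le k\le b$.
Let~$g_\delta$ be the product of~$h$ with the round metric of
radius~$\delta$ on~$\RP^2$.  Then for small~$\delta$ we have
\[
\frac{\stsys_1(g_\delta)^k\sys_{b+2-k}(g_\delta;\Z_2)}
{\vol_{b+2}(g_\delta)}
=\frac{\stsys_1(h)^k\sys_{b-k}(h;\Z_2)}{\vol_b(h)}.
\]
\end{lemma}

\begin{proof}
The stable $1$-systoles agree, so we must show that
\[
\sys_{b+2-k}(g_\delta;\Z_2)=2\pi\delta^2\sys_{b-k}(h;\Z_2).
\]
Product cycles give the upper bound.  Let~$Z$ be a cycle in a nonzero
class~$z_2\times[\RP^2]+z_1\times[\RP^1]+z_0\times[\mathrm{pt}]$.

If~$z_2\neq0$, then almost every slice~$Z\cap(T\times\{p\})$
represents~$z_2$, and the coarea formula gives the lower bound.
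If~$z_1\ne0$, then for almost every projective line~$\ell$, the
cycle~$Z\cap(T\times\ell)$ projects to a cycle of class~$z_1$ in~$T$.
By Crofton's formula, its mean volume is at most a universal constant
times~$\vol(Z)/\delta$.  If~$z_0\ne0$, then~$Z$ itself projects to a
cycle of class~$z_0$.  In the last two cases we
get~$\vol(Z)\ge c\delta$ for~$\delta\le1$, where~$c>0$ depends only
on~$h$.  For small~$\delta$, this exceeds the required bound.
\end{proof}

\begin{proof}[End of the proof of Theorem~$\ref{main}$]
Nested sets of simple roots of~$E_8$ generate lattices
$L_1\subset\dots\subset L_8$ of types
\[
A_1,\ A_2,\ A_3,\ D_4,\ D_5,\ E_6,\ E_7,\ E_8,
\]
with determinants~$d_1,\dots,d_8$.  The flat torus~$T_b$ defined
by~$L_b$ has stable $1$-systole~$\sqrt2$ and volume~$\sqrt{d_b}$.
Since~$L_b$ is a direct summand of~$E_8$, the
inclusion~$T_b\subset\R^8/E_8$ is injective in $\Z_2$-homology.  By
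Proposition~\ref{e8}, the $(b-k)$-systole of~$T_b$ is at
least~$\sqrt{d_{b-k}}$.  Hence on~$T_b$ we have, by \eqref{values},
\[
\frac{\stsys_1^k\,\sys_{b-k}}{\vol_b}\ge\sqrt{2^kd_{b-k}/d_b}
=\gamma'_b\cdots\gamma'_{b-k+1}.
\]
Thus equality holds in \eqref{prod} for~$T_b$, and by Lemma~\ref{rp}
also for a product metric on~$T_b\times\RP^2$.
\end{proof}

\section{Comparison with the flat Jacobi torus}
\label{comp}

In this section we prove the implication (1)$\Rightarrow$(2) of
Theorem~\ref{compare}.  A smooth map~$F\colon M\to T$ determines, at
each point~$x\in M$, a positive semidefinite quadratic form on~$V^*$,
namely
\[
G_x(\xi)=|\xi\circ dF_x|^2.
\]
By a \emph{determinantal sum} we mean a function of a positive
semidefinite form~$G$ on~$V^*$ which can be written as a finite sum
\[
\Psi(G)=\sum_ic_i\det(G|_{W_i})^{1/2},\qquad c_i>0.
\]
Here the~$W_i\subset V^*$ are $k$-dimensional subspaces, and the
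determinants are taken in fixed bases.  Such a function is continuous,
nondecreasing in~$G$, and homogeneous of degree~$k/2$.

\begin{lemma}
\label{average}
Let~$Z\subset T$ be a polyhedral cycle dual to a nonzero
class~$a\in H^k(T;\Z_2)$.  There is a determinantal sum~$\Psi_Z$ such
that every Abel-Jacobi map satisfies
\begin{equation}
\label{av}
\rho(\AJ^*a,g)\le\frac1{\vol_n(g)}\int_M\Psi_Z(G_x)\,dx.
\end{equation}
Moreover, if~$h$ is a flat metric on~$T$ with dual form~$Q$ on~$V^*$,
then $\Psi_Z(Q)=\vol_h(Z)/\vol_b(h)$.
\end{lemma}

\begin{proof}
For each $(b-k)$-simplex~$\sigma$ of~$Z$, choose linear
coordinates~$(y,u)\in\R^k\times\R^{b-k}$ on~$V$ such that~$y$ is
constant along~$\sigma$ and~$dy\,du$ is the Haar probability
measure~$dt$ of~$T$.  Let~$c_\sigma$ be the $du$-measure of~$\sigma$,
and set
\[
\Psi_Z(G)=\sum_\sigma c_\sigma\det\bigl(G(y_i,y_j)\bigr)^{1/2}.
\]
We claim that for every smooth map~$F$ from a Riemannian manifold~$M$
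of dimension~$n\ge k$ to~$T$,
\begin{equation}
\label{kin}
\int_T\vol_{n-k}\bigl(F^{-1}(Z+t)\bigr)\,dt=\int_M\Psi_Z(G_x)\,dx.
\end{equation}
Both sides are additive in~$\sigma$ and local in~$M$.  We may
therefore assume that~$F$ takes values in~$V$, and consider a single
simplex~$\sigma\subset\{y=0\}$.  Write~$t=(t',t'')$.  A point~$x$ lies
in~$F^{-1}(\sigma+t)$ if and only if~$y(F(x))=t'$
and~$t''\in u(F(x))-\sigma$.  Integration in~$t''$
gives~$c_\sigma\vol_{n-k}((y\circ F)^{-1}(t'))$, and \eqref{kin}
follows from the coarea formula for~$y\circ F$.

For almost every~$t$, the map~$F$ is transverse to all simplices
of~$Z+t$, and then~$F^{-1}(Z+t)$ is a cycle dual to~$F^*a$.  This
proves \eqref{av}, which is trivial if~$n<k$.  The last assertion is
\eqref{kin} for the identity map of~$(T,h)$.
\end{proof}

The restriction on~$k$ enters only through the next lemma.  For
diagonal forms and coordinate subspaces, it is a statement about
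fractional log-concavity in the sense of \cite{AASV}.

\begin{lemma}
\label{concave}
If~$\min(k,b-k)\le2$, then every determinantal sum is log-concave.  In
particular, its superlevel sets are convex.
\end{lemma}

\begin{proof}
Put~$l=\min(k,b-k)$.  By continuity, it suffices to show that the
second derivative of~$\log\Psi(G+tH)$ at~$t=0$ is nonpositive, for
positive definite~$G$ and any symmetric form~$H$.

We use~$G$ as the inner product on~$V^*$.  Let~$\tau_i$ be the trace
of the restriction of~$H$ to~$W_i$, and let~$\nu_i$ be its
Hilbert-Schmidt norm.  The function~$\frac12\log\det((G+tH)|_{W_i})$
has first derivative~$\tau_i/2$ and second derivative~$-\nu_i^2/2$
at~$t=0$.  Let~$p_i$ be the $i$-th term of~$\Psi(G)$ divided
by~$\Psi(G)$, and let~$\bar\tau=\sum p_i\tau_i$.  Then
\begin{equation}
\label{hess}
\frac{d^2}{dt^2}\Big|_{t=0}\log\Psi(G+tH)
=\frac14\sum_ip_i(\tau_i-\bar\tau)^2-\frac12\sum_ip_i\nu_i^2.
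\end{equation}

For any two indices~$i,j$, the intersection~$W_i\cap W_j$ has
codimension at most~$l$ in both~$W_i$ and~$W_j$.  Its contribution
to~$\tau_i-\tau_j$ cancels.  What remains is the difference of the
traces of~$H$ on its orthogonal complements in~$W_i$ and in~$W_j$.  By
the Cauchy-Schwarz inequality,
\[
|\tau_i-\tau_j|\le\sqrt l\,(\nu_i+\nu_j).
\]
Thus the intervals~$[\tau_i-\sqrt l\,\nu_i,\ \tau_i+\sqrt l\,\nu_i]$
intersect pairwise, and hence have a common point~$c$.  It follows that
\[
\sum_ip_i(\tau_i-\bar\tau)^2\le\sum_ip_i(\tau_i-c)^2
\le l\sum_ip_i\nu_i^2 .
\]
Since~$l\le2$, the expression \eqref{hess} is nonpositive.
\end{proof}

Let~$K\subset V^*$ be the unit ball of the comass norm.  Let~$\CC$ be
the compact convex set of positive semidefinite forms on~$V^*$ which
are at most~$1$ on~$K$.  A flat metric satisfies \eqref{c1} precisely
when its dual form lies in~$\CC$.

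The map in the next lemma is a variant of the one constructed by
Burago and Ivanov~\cite{BI1} and by Ivanov and Katz~\cite{IK}.  Their
construction uses the John ellipsoid, which corresponds
to~$\Psi=\det^{1/2}$.

\begin{lemma}
\label{map}
Let~$\Psi$ be a determinantal sum with convex superlevel sets, and
let~$A>\max_\CC\Psi$.  Then there is an Abel-Jacobi map
with~$\Psi(G_x)\le A$ for all~$x\in M$.
\end{lemma}

\begin{proof}
Choose~$A'$ with~$\max_\CC\Psi<A'<A$.  Let~$\CC'$ be the convex set of
all quadratic forms, of any signature, which are at most~$1$ on~$K$.
It contains~$0$ in its interior, and is disjoint from the nonempty
convex set~$\{G\ge0:\Psi(G)\ge A'\}$.  Hence there is a linear
functional~$S$ which is at most~$1$ on~$\CC'$ and at least~$1$ on the
latter set.

Now~$\CC'$ is the polar of the compact set of evaluation
functionals~$G\mapsto G(\kappa)$, $\kappa\in K$, which contains~$0$.
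By the bipolar theorem,~$S$ is a convex combination of these
functionals.  In particular~$S(G)\ge0$ for~$G\ge0$, and homogeneity
gives
\begin{equation}
\label{support}
\Psi(G)\le A'\,S(G)^{k/2}\qquad\text{for all }G\ge0.
\end{equation}

Let~$S_0$ be the mean of the evaluations at a basis of~$V^*$ contained
in~$K$.  For~$0<\eta<1$, write
\[
S'(G)=(1-\eta)S(G)+\eta S_0(G)=\sum_{i=1}^N\mu_iG(\kappa_i),
\]
where~$\mu_i>0$, $\sum\mu_i=1$, and the~$\kappa_i\in K$ span~$V^*$.
Then~$\sum\mu_i\kappa_i^2$ is a positive definite form on~$V$.
Let~$e_1,\dots,e_b$ be an orthonormal basis for it, with dual
basis~$e^1,\dots,e^b$.  Orthonormality means that
\begin{equation}
\label{on}
\sum_i\mu_i\kappa_i(e_p)\kappa_i(e_q)=\delta_{pq}.
\end{equation}
It follows that~$e^p=\sum_i\mu_i\kappa_i(e_p)\kappa_i$ and
that~$S'(G)=\sum_pG(e^p)$.

Choose smooth closed forms~$\omega_i\in\kappa_i$
with~$|\omega_i|\le1+\eta$ everywhere.  The closed form
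\[
\alpha^p=\sum_i\mu_i\kappa_i(e_p)\,\omega_i
\]
represents~$e^p$.  Hence the period of the $V$-valued
form~$\sum_p\alpha^pe_p$ along a loop is the class of that loop
in~$L$.  Integrating this form from a base point, we obtain an
Abel-Jacobi map~$F$ with~$e^p\circ dF=\alpha^p$.

By \eqref{on}, the~$b$ vectors~$(\sqrt{\mu_i}\,\kappa_i(e_p))_{i}$ are
orthonormal in~$\R^N$.  For~$w\in T_xM$, Bessel's inequality therefore
gives~$\sum_p\alpha^p(w)^2\le\sum_i\mu_i\omega_i(w)^2$.  Summing over
an orthonormal basis of~$T_xM$, we obtain
\[
(1-\eta)S(G_x)\le S'(G_x)=\sum_p|\alpha^p|^2
\le\sum_i\mu_i|\omega_i|^2\le(1+\eta)^2.
\]
For small~$\eta$, the lemma now follows from \eqref{support}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{compare}$, $(1)\Rightarrow(2)$]
Only the classes~$a$ with $\rho(\AJ^*a,g)>0$ need to be considered.
If there are none, any positive definite form in~$\CC$ will do.
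Otherwise, let~$\PP$ be the set of finite convex combinations of the
functions
\[
\Psi_Z/\rho(\AJ^*a,g),
\]
where~$a$ runs over these classes and~$Z$ over the polyhedral cycles
dual to~$a$.

Every~$\Psi\in\PP$ is a determinantal sum.  By \eqref{av}, the mean
of~$\Psi(G_x)$ over~$M$ is at least~$1$ for every Abel-Jacobi map.
Lemmas~\ref{concave} and~\ref{map} therefore show
that~$\max_\CC\Psi\ge1$.

We apply M.~Sion's minimax theorem~\cite{Si} to the
function~$(\Psi,Q)\mapsto\Psi(Q)$ on~$\PP\times\CC$, where~$\PP$
carries the topology of uniform convergence on~$\CC$.  The theorem
allows one to exchange infimum and maximum if both sets are convex,
$\CC$ is compact, and the function is continuous, with convex sublevel
sets in~$\Psi$ and convex superlevel sets in~$Q$.  Our function is
linear in~$\Psi$, and the last condition is Lemma~\ref{concave}.  Hence
\[
\max_{Q\in\CC}\ \inf_{\Psi\in\PP}\Psi(Q)
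=\inf_{\Psi\in\PP}\ \max_{Q\in\CC}\Psi(Q)\ge1.
\]
Thus a single form~$Q\in\CC$ satisfies~$\Psi_Z(Q)\ge\rho(\AJ^*a,g)$
for all~$a$ and~$Z$ as above.

This form may be degenerate.  Take a positive definite~$Q_0\in\CC$,
and let~$h$ be the flat metric with dual
form~$Q'=(1-\eta)Q+\eta Q_0\in\CC$.  Then \eqref{c1} holds, and by
Lemma~\ref{average},
\[
\rho(a,h)=\inf_Z\Psi_Z(Q')\ge(1-\eta)^{k/2}\rho(\AJ^*a,g).
\]
For small~$\eta>0$, this gives \eqref{c2}.
\end{proof}

\section{Failure of comparison in the remaining codimensions}
\label{fail}

\begin{proof}[Proof of Theorem~$\ref{compare}$, $(2)\Rightarrow(1)$]
Let~$3\le k\le b-3$.  We construct a metric on~$M=\T^b\times S^2$ for
which (2) fails with~$\eps=1/10$.

Let~$\T^b=\R^b/\Z^b$, and let~$e^1,\dots,e^b$ be the standard basis
of~$L^*$.  Put~$\eta=1/10$.  For~$s\in[0,1]$, let~$h_s$ be the flat
metric for which the~$e^i$ are orthogonal, with
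\[
|e^i|^2=\eta^s\ \ (i\le3),\qquad
|e^i|^2=\eta^{1-s}\ \ (4\le i\le6),\qquad
|e^i|^2=1\ \ (i\ge7).
\]
Its volume does not depend on~$s$.  Choose a smooth
function~$s\colon S^2\to[0,1]$ which takes each of the values~$0$
and~$1$ on at least~$49/100$ of the area of the round sphere.  Let~$g$
be the metric equal to~$h_{s(p)}\oplus g_{S^2}$
along~$\T^b\times\{p\}$.  Consider the classes of degree~$k$
\[
a_0=e^1\wedge e^2\wedge e^3\wedge\beta,\qquad
a_1=e^4\wedge e^5\wedge e^6\wedge\beta,
\]
where~$\beta=e^7\wedge\dots\wedge e^{k+3}$, and~$\beta=1$ if~$k=3$.

A cycle in~$\T^b$ dual to~$a_0$ projects with odd degree onto the
coordinate subtorus in the same class.  This projection does not
increase volume, so~$\rho(a_0,h_0)=1$.  Similarly~$\rho(a_1,h_1)=1$.
If a cycle in~$M$ is dual to~$\AJ^*a_i$, then almost all of its slices
over~$S^2$ are dual to~$a_i$.  By the coarea formula,
\begin{equation}
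\label{big}
\rho(\AJ^*a_i,g)\ge0.49\qquad(i=0,1).
\end{equation}

Now let~$h$ satisfy \eqref{c1}, and let~$Q\in\CC$ be its dual form.
For~$i\le3<j\le6$, the constant forms~$e^i\pm e^j$ on~$M$ have squared
norm~$\eta^s+\eta^{1-s}\le1+\eta$.  Hence
\[
Q(e^i)+Q(e^j)=\tfrac12\bigl(Q(e^i+e^j)+Q(e^i-e^j)\bigr)\le1.1.
\]
It follows that~$Q\le0.55$ on all of~$e^1,e^2,e^3$ or on all
of~$e^4,e^5,e^6$.  By symmetry we may assume the former.  We also
have~$Q(e^i)\le1$ for~$i\ge7$.

The volume of the coordinate subtorus dual to~$a_0$, divided
by~$\vol_b(h)$, is the square root of the Gram determinant of the
factors of~$a_0$.  Hadamard's inequality therefore gives
\[
\rho(a_0,h)\le0.55^{3/2}<0.41.
\]
Since~$1.1\cdot0.41<0.49$, inequality \eqref{c2} contradicts
\eqref{big}.
\end{proof}

\begin{remark}
Failure of the comparison does not prevent flat tori from being
extremal.  For~$6\le b\le8$ and~$3\le k\le b-3$, they are extremal by
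Theorem~\ref{main}.
\end{remark}

\section{New directions}
\label{new}

\begin{question}
Does Corollary~\ref{flat} hold when~$b\ge9$ and~$3\le k\le b-3$?  If
not, can a counterexample be obtained by varying the flat metric over
a base manifold, as in Section~\ref{fail}?
\end{question}

\begin{question}
Suppose that equality holds in Corollary~\ref{flat}.  Is there an
Abel-Jacobi map which is a Riemannian submersion with minimal fibers,
as in the orientable case of codimension~$1$ treated in~\cite{BK2}?
\end{question}

\begin{thebibliography}{AASV21}

\bibitem[AASV21]{AASV} Alimohammadi, Y.; Anari, N.; Shiragur, K.;
Vuong, T.-D.: Fractionally log-concave and sector-stable polynomials:
counting planar matchings and more.  See \texttt{arXiv:2102.02708}

\bibitem[Ban93]{Ban} Banaszczyk, W.: New bounds in some transference
theorems in the geometry of numbers.  {\em Math. Ann.} \textbf{296}
(1993), 625--635.

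\bibitem[BaK03]{BK1} Bangert, V.; Katz, M.: Stable systolic
inequalities and cohomology products.  {\em Comm. Pure Appl. Math.}
\textbf{56} (2003), 979--997.

\bibitem[BaK04]{BK2} Bangert, V.; Katz, M.: An optimal Loewner-type
systolic inequality and harmonic one-forms of constant norm.  {\em
Comm. Anal. Geom.} \textbf{12} (2004), no.~3.  See
\texttt{arXiv:math/0304494}

\bibitem[BeM89]{BM} Berg\'e, A.-M.; Martinet, J.: Sur un probl\`eme de
dualit\'e li\'e aux sph\`eres en g\'eom\'etrie des nombres.  {\em
J.~Number Theory\/} \textbf{32} (1989), 14--42.

\bibitem[BI94]{BI1} Burago, D.; Ivanov, S.: Riemannian tori without
conjugate points are flat.  {\em Geom. Funct. Anal.} \textbf{4}
(1994), 259--269.

\bibitem[BI95]{BI2} Burago, D.; Ivanov, S.: On asymptotic volume of
tori.  {\em Geom. Funct. Anal.} \textbf{5} (1995), 800--808.

\bibitem[CS99]{CS} Conway, J. H.; Sloane, N. J. A.: Sphere packings,
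lattices and groups.  Third edition.  Springer, New York, 1999.

\bibitem[Fe69]{Fe1} Federer, H.: Geometric measure theory.  Springer,
Berlin, 1969.

\bibitem[Fe74]{Fe2} Federer, H.: Real flat chains, cochains, and
variational problems.  {\em Indiana Univ. Math. J.} \textbf{24}
(1974), 351--407.

\bibitem[GHK24]{GHK} Goodwillie, T.; Hebda, J.; Katz, M.: Extending
Gromov's optimal systolic inequality.  See \texttt{arXiv:2407.03803}

\bibitem[Gr83]{Gr1} Gromov, M.: Filling Riemannian manifolds.  {\em
J. Diff. Geom.} \textbf{18} (1983), 1--147.

\bibitem[Gr99]{Gr3} Gromov, M.: Metric structures for Riemannian and
non-Riemannian spaces.  {\em Progr. in Mathematics}, \textbf{152}.
Birkh\"auser, Boston, 1999.

\bibitem[Gu10]{Gu} Guth, L.: Systolic inequalities and minimal
hypersurfaces.  {\em Geom. Funct. Anal.} \textbf{19} (2010),
1688--1692.

\bibitem[He86]{He} Hebda, J.: The collars of a Riemannian manifold and
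stable isosystolic inequalities.  {\em Pacific J. Math.} \textbf{121}
(1986), 339--356.

\bibitem[HK24]{HK} Hebda, J.; Katz, M.: On comass and stable systolic
inequalities.  See \texttt{arXiv:2411.13966}

\bibitem[IK04]{IK} Ivanov, S.; Katz, M.: Generalized degree and
optimal Loewner-type inequalities.  {\em Israel J. Math.} \textbf{141}
(2004), 221--233.

\bibitem[KR08]{KR} Katz, M.; Rudyak, Y.: Bounding volume by systoles
of $3$-manifolds.  {\em J. London Math. Soc.} \textbf{78} (2008),
407--417.  See \texttt{arXiv:math/0504008}

\bibitem[Ku26]{Ku} Kumar, A.: Stable systolic inequalities via mod $n$
covering.  See \texttt{arXiv:2604.26891}

\bibitem[PY06]{PY} Poor, C.; Yuen, D.: The Berg\'e-Martinet constant
and slopes of Siegel cusp forms.  {\em Bull. London Math. Soc.}
\textbf{38} (2006), 913--924.

\bibitem[Si58]{Si} Sion, M.: On general minimax theorems.  {\em
Pacific J. Math.} \textbf{8} (1958), 171--176.

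\end{thebibliography}
\end{document}
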